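\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\def\CP{{\mathbb C \mathbb P}}
\def\R{{\mathcal R}}

\begin{document}

\title{Einstein Metrics, Harmonic Forms,\\ and Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun characterized the known Einstein metrics on Del Pezzo surfaces by the condition that $W^+(\omega,\omega)>0$ for a self-dual harmonic $2$-form $\omega$. We give a simpler proof of his theorem. Using Cartan's structure equations, we exhibit a $3$-form whose exterior derivative is a sum of two non-negative terms. Stokes' theorem makes both vanish, so the metric is conformally K\"ahler. The argument needs no Weitzenb\"ock formula and no algebraic estimate for the curvature.
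\end{abstract}

\section{Introduction}

A Riemannian metric $h$ is called {\em Einstein} if its Ricci tensor equals $\lambda h$ for a constant $\lambda$. The Einstein metrics on a compact $4$-manifold $M$, taken up to diffeomorphism and scale, form a moduli space $\mathscr{E}(M)$, and it is usually very hard to decide whether the known examples exhaust this space. A natural testing ground is provided by the {\em Del Pezzo surfaces}, the compact complex surfaces with $c_1>0$. Their underlying smooth manifolds are $S^2\times S^2$ and $\CP_2\# m\overline{\CP}_2$ for $0\leq m\leq 8$. Each carries an Einstein metric with $\lambda>0$, which is K\"ahler except in two cases. The exceptions are the Page metric \cite{page} for $m=1$ and the Chen--LeBrun--Weber metric \cite{clw} for $m=2$.

All these manifolds have $b_+=1$, so the self-dual harmonic $2$-forms of any metric are the multiples of a single form $\omega\not\equiv 0$. If $W^+$ denotes the self-dual Weyl curvature, the inequality
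\begin{equation}\label{positive}
W^+(\omega,\omega)>0
\end{equation}
is therefore a condition on the metric alone. LeBrun \cite{leb15} discovered that it singles out the known Einstein metrics. The purpose of this note is to give a simpler proof of his result. Throughout, manifolds are connected, and complex surfaces carry their complex orientation.

\begin{main}[LeBrun]\label{A}
If a compact oriented Einstein $4$-manifold $(M,h)$ with $b_+=1$ satisfies \eqref{positive} everywhere, then $M$ can be identified with a Del Pezzo surface so that $h$ is one of the following:
\begin{itemize}
\item a K\"ahler--Einstein metric with $\lambda>0$;
\item the Page metric on $\CP_2\#\overline{\CP}_2$, up to scale;
\item the Chen--LeBrun--Weber metric on $\CP_2\# 2\overline{\CP}_2$, up to scale.
\end{itemize}
In the other direction, \eqref{positive} holds everywhere for each of these metrics.
\end{main}

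The task is to show that $h$ is conformally K\"ahler. The list is then read off, here as in \cite{leb15}, from the earlier classification of Hermitian Einstein metrics \cite{leb12}. We also retain LeBrun's opening move, which is to write $h=f^2g$ with $|\omega|_g^2=2$, so that $g$ is almost-K\"ahler and $fW^+$ is divergence-free.

From this point, the original proof has four ingredients: the second-order Weitzenb\"ock formula for $fW^+$, the Weitzenb\"ock formula for $\omega$, a computation of $\langle W^+,\nabla^*\nabla(\omega\otimes\omega)\rangle$, and an inequality for trace-free matrices. We use none of them. Instead, in \S\ref{exact} we differentiate one explicit $3$-form $\Theta$, bilinear in $W^+$ and $\nabla\omega$, and find that
$$
d\Theta=f\Big(|\psi|^2+\frac38\,W^+(\omega,\omega)\,|\nabla\omega|^2\Big)\,d\mu_g ,
$$
where $\psi$ is a certain part of $W^+$. Stokes' theorem and \eqref{positive} then give $\nabla\omega=0$ at once.

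The Weitzenb\"ock formula for $W^+$, due to Derdzi\'nski \cite{derd}, has remained the basic tool in this subject. It is used in the extension of Theorem \ref{A} to forms with zeros \cite{leb19}, and in the criteria of Wu \cite{wu}, LeBrun \cite{leb21}, and Catino--Dameno \cite{cd}. Those criteria constrain the eigenvalues of $W^+$ in ways that do not follow algebraically from \eqref{positive}. Our moving-frame equations are standard; see \cite{derd,ad,aad}. The way we combine them is suggested by the Goldberg--Sachs theorem \cite{ag}, in which the Bianchi identity ties the Nijenhuis tensor to the components of $W^+$ that make up $\psi$. Integral formulas of this general kind go back to Sekigawa \cite{seki}, whose formula was given a pointwise form in \cite{adm}. After integration, our identity is a rearrangement of \cite[equation (3)]{leb15}. What we believe to be new is the primitive $\Theta$, and the direct derivation it allows.

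For completeness, we recall LeBrun's application to the moduli space, together with his deduction of it from Theorem \ref{A}.

\begin{main}[LeBrun]\label{B}
On the smooth manifold $M$ underlying a Del Pezzo surface, the Einstein metrics satisfying \eqref{positive} form a connected subset of $\mathscr{E}(M)$. This subset is a single point when $b_2(M)\leq 5$.
\end{main}

\begin{proof}
Every Del Pezzo complex structure admits exactly one Hermitian Einstein metric, up to automorphisms and scale \cite{tian,oss,bm,clw,leb12}. By Theorem \ref{A}, these are precisely the metrics in question. If $b_2\leq 5$, then $M$ carries only one such complex structure up to isomorphism. If $b_2\geq 6$, the structures arise by blowing up configurations in a Zariski-open, hence connected, subset of $(\CP_2)^{b_2-1}$. These surfaces have no non-zero holomorphic vector fields, so their K\"ahler--Einstein metrics vary continuously with the configuration, by the implicit function theorem.
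\end{proof}

\section{An Exact Curvature Form}\label{exact}

Let $(M,g)$ be an oriented Riemannian $4$-manifold with scalar curvature $s$. Its curvature operator $\R:\Lambda^2\to\Lambda^2$ is normalized to be the identity on the unit sphere, so the self-dual part of $\R\eta$ is $(W^++\frac{s}{12})\eta$ for $\eta\in\Lambda^+$. Endomorphisms are extended complex-linearly, and norms of complex forms are Hermitian. For a section $T$ of $\End(\Lambda^+)$, we write $T(\omega,\omega)=\langle T\omega,\omega\rangle$, and call $T$ {\em divergence-free} if $\nabla^aT_{abcd}=0$.

The identity $I$ is divergence-free, being parallel. By the second Bianchi identity, so is $W^+$ when the metric is Einstein. The latter condition, written $\delta W^+=0$, has a well-known conformal covariance \cite{pr}:
\begin{equation}\label{weight}
\delta W^+=0 \ \mbox{ for } h=f^2g \quad\Longrightarrow\quad \delta(fW^+)=0\ \mbox{ for } g .
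\end{equation}
Indeed, the tensor ${(W^+)^a}_{bcd}$ is the same for both metrics. Substituting the difference of the two Levi-Civita connections, and using the symmetries and tracelessness of $W^+$, gives
$$\nabla^h_a{(W^+)^a}_{bcd}=\nabla^g_a{(W^+)^a}_{bcd}+(\nabla_a\log f){(W^+)^a}_{bcd}.$$

Now suppose that $(M,g,\omega)$ is {\em almost-K\"ahler}, meaning that $\omega$ is closed and self-dual, with $|\omega|^2=2$. Then $\omega=g(J\cdot,\cdot)$ for an almost-complex structure $J$. Choose a local orthonormal coframe in which $\omega=e^1\wedge e^2+e^3\wedge e^4$, and set
$$\varphi=\omega_2+i\omega_3=(e^1+ie^2)\wedge(e^3+ie^4).$$
This form spans $\Lambda^{2,0}$, and $\omega_1=\omega$, $\omega_2$, $\omega_3$ is an orthogonal frame for $\Lambda^+$ whose members have length $\sqrt2$.

\begin{lem}\label{structure}
There are a complex $1$-form $\alpha$ and a real $1$-form $c$ with
\begin{equation}\label{cartan}
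\nabla\omega=\re(\bar\alpha\otimes\varphi),\qquad
\nabla\varphi=-\alpha\otimes\omega-ic\otimes\varphi,\qquad
d\alpha+ic\wedge\alpha=i\R\varphi .
\end{equation}
Moreover, $\bar\alpha\wedge\varphi=0$, and the self-dual part of $i\bar\alpha\wedge\alpha$ is $\frac12|\alpha|^2\omega$.
\end{lem}

\begin{proof}
Since $\nabla$ preserves the metric on $\Lambda^+$, we can write
$$\nabla\omega=a\otimes\omega_2+b\otimes\omega_3,\quad
\nabla\omega_2=-a\otimes\omega+c\otimes\omega_3,\quad
\nabla\omega_3=-b\otimes\omega-c\otimes\omega_2 .$$
With $\alpha=a+ib$, these are the first two equations. The third is Cartan's formula for the curvature of $\Lambda^+$. To check its sign, identify the $\omega_k$ with skew endomorphisms $J_k$, so that $J_1J_2=J_3$. The curvature $[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ acts on $J_1$ by commutator with its self-dual part $-\frac12\sum_k(\R\omega_k)(X,Y)J_k$. Hence
$$(da-c\wedge b)\otimes\omega_2+(db+c\wedge a)\otimes\omega_3=d^\nabla\nabla\omega=-\R\omega_3\otimes\omega_2+\R\omega_2\otimes\omega_3,$$
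which says that $d\alpha+ic\wedge\alpha=i\R\varphi$.

Next, $0=2\,d\omega=\bar\alpha\wedge\varphi+\alpha\wedge\bar\varphi$. The two terms have types $(2,1)$ and $(1,2)$, so each vanishes, and $\bar\alpha$ therefore has type $(1,0)$. At a given point, we can thus write $\bar\alpha=t(e^1+ie^2)$ in some unitary coframe, with $t$ real. Then $i\bar\alpha\wedge\alpha=|\alpha|^2e^1\wedge e^2$, and the last claim follows.
\end{proof}

A change of coframe multiplies $\varphi$ and $\alpha$ by the same function of modulus one. For any section $T$ of $\End(\Lambda^+)$, the complex $3$-form $i\bar\alpha\wedge T\varphi$ is therefore defined on all of $M$. The following lemma is the main computation.

\begin{lem}\label{derivative}
If $T$ is divergence-free, then
$$d(i\bar\alpha\wedge T\varphi)=\R\bar\varphi\wedge T\varphi+\frac12T(\omega,\omega)|\alpha|^2d\mu .$$
\end{lem}

\begin{proof}
On self-dual forms, exterior multiplication by $e^j$ agrees, up to sign and the Hodge star, with contraction by $e_j$. The hypothesis therefore says that $\sum_je^j\wedge(\nabla_jT)\sigma=0$ for all $\sigma\in\Lambda^+$. Since $d=\sum_je^j\wedge\nabla_j$, every section $\sigma$ of $\Lambda^+$ satisfies
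\begin{equation}\label{bianchi}
d(T\sigma)=\sum_je^j\wedge T(\nabla_j\sigma).
\end{equation}
Together with \eqref{cartan}, this gives
$$d(T\varphi)=-\alpha\wedge T\omega-ic\wedge T\varphi,\qquad d\bar\alpha=ic\wedge\bar\alpha-i\R\bar\varphi .$$
When we apply the Leibniz rule, the terms containing $c$ cancel, leaving
$$d(i\bar\alpha\wedge T\varphi)=\R\bar\varphi\wedge T\varphi+i\bar\alpha\wedge\alpha\wedge T\omega .$$
The last term equals $\frac12T(\omega,\omega)|\alpha|^2d\mu$ by Lemma \ref{structure}.
\end{proof}

Set $w=\frac12W^+(\omega,\omega)$. Since $W^+$ is trace-free, $\langle W^+\varphi,\varphi\rangle=-2w$, while $|\varphi|^2=4$. Thus
$$\psi=W^+\varphi+\frac w2\varphi$$
is orthogonal to $\varphi$, and the self-dual part of $\R\varphi$ is $\psi+(\frac s{12}-\frac w2)\varphi$. Consequently,
\begin{equation}\label{pairings}
\R\bar\varphi\wedge\psi=|\psi|^2d\mu,\qquad \R\bar\varphi\wedge\varphi=\Big(\frac s3-2w\Big)d\mu .
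\end{equation}
We now use Lemma \ref{derivative} twice.

\begin{prop}\label{key}
On an almost-K\"ahler $4$-manifold with $\delta(fW^+)=0$, the $3$-form $\Theta=if\,\bar\alpha\wedge W^+\varphi$ satisfies
\begin{equation}\label{identity}
d\Theta=f\Big(|\psi|^2+\frac32\,w\,|\alpha|^2\Big)d\mu .
\end{equation}
\end{prop}

\begin{proof}
Taking $T=fW^+$ and $T=I$, and recalling that $\bar\alpha\wedge\varphi=0$, we get
\begin{align}
d\Theta&=f\big(\R\bar\varphi\wedge W^+\varphi+w|\alpha|^2d\mu\big),\nonumber\\
0&=\R\bar\varphi\wedge\varphi+|\alpha|^2d\mu .\label{unit}
\end{align}
Add $fw/2$ times the second line to the first, and use \eqref{pairings}.
\end{proof}

Since $|\nabla\omega|^2=2|\alpha|^2$, this is the identity announced in the introduction. Equation \eqref{unit} holds on any almost-K\"ahler $4$-manifold, and by \eqref{pairings} it is the familiar relation
\begin{equation}\label{scalar}
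W^+(\omega,\omega)=\frac s3+|\alpha|^2 .
\end{equation}

\begin{thm}\label{kahler}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$, and let $\omega$ be a self-dual harmonic $2$-form satisfying \eqref{positive} everywhere. Then $\omega$ is the K\"ahler form of a K\"ahler metric $g$ which is conformal to $h$ and has positive scalar curvature.
\end{thm}

\begin{proof}
By \eqref{positive}, $\omega$ has no zeros. Put $f=2^{1/4}|\omega|_h^{-1/2}$ and $g=f^{-2}h$. Then $(M,g,\omega)$ is almost-K\"ahler, and $\delta(fW^+)=0$ by \eqref{weight}. The rescaling multiplies $W^+(\omega,\omega)$ by $f^6$, so $w>0$. Stokes' theorem and \eqref{identity} give
$$\int_Mf\Big(|\psi|^2+\frac32\,w\,|\alpha|^2\Big)d\mu=0,$$
whence $\alpha\equiv0$. Thus $\nabla\omega=0$, and $s=6w>0$ by \eqref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{kahler} applies to the Einstein metric $h$, and shows that it is Hermitian with respect to an integrable $J$. We now quote \cite[Theorem A]{leb12}: {\em an Einstein metric which is Hermitian on a compact complex surface $(M,J)$ is either K\"ahler--Einstein with respect to $J$, or a constant multiple of the Page metric on $\CP_2\#\overline{\CP}_2$, or a constant multiple of the Chen--LeBrun--Weber metric on $\CP_2\#2\overline{\CP}_2$.} The last two manifolds are Del Pezzo. In the first case, the K\"ahler form $f^2\omega$ of $h$ is closed, so $df\wedge\omega=0$ and $f$ is constant. Then $h$, like $g$, has positive scalar curvature. Hence $\lambda>0$ and $c_1>0$, and $(M,J)$ is again Del Pezzo.

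Conversely, each listed metric is conformal to a K\"ahler metric with $s>0$. This is trivial in the first case; for the other two, see \cite{derd,clw} or \cite[Proposition 1]{leb12}. The K\"ahler form is closed and self-dual, hence harmonic for $h$, and it spans the self-dual harmonic forms because $b_+=1$. By \eqref{scalar}, it satisfies $W^+(\omega,\omega)=s/3>0$, and this sign is conformally invariant.
\end{proof}

\section{The Borderline Case}

Theorem \ref{A} is now proved, but \eqref{identity} has some further uses. It handles the weak inequality $W^+(\omega,\omega)\geq0$ with little extra effort. Because $\Theta$ contains no derivative of $W^+$, it also allows $\omega$ to have transverse zeros at the cost of a single boundary estimate. In this way we recover \cite[Proposition 2]{leb15}, along with the rigidity statement behind \cite[Theorem A]{leb19}.

\begin{prop}\label{weak}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$. Let $\omega$ be a self-dual harmonic $2$-form, transverse to the zero section of $\Lambda^+$, with $W^+(\omega,\omega)\geq0$. Then either $W^+\equiv0$, or else $\omega$ has no zeros and $g=f^{-2}h$, where $f=2^{1/4}|\omega|_h^{-1/2}$, is a K\"ahler metric for which $fs$ is a positive constant.
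\end{prop}

\begin{proof}
The zero set $Z$ of $\omega$ is a finite, possibly empty, union of circles. Hence $M-Z$ is connected, and \eqref{identity} holds there. Near $Z$, the norm $|\omega|_h$ is comparable to the $h$-distance $\rho$ from $Z$. Thus $f$ is comparable to $\rho^{-1/2}$, and $|\alpha|_h\leq C(|\nabla^hJ|_h+|d\log f|_h)=O(\rho^{-1})$. It follows that
$$|\Theta|_h\leq Cf\,|\alpha|_h|W^+|_h=O(\rho^{-3/2}).$$
The hypersurface $\rho=\epsilon$ has $h$-volume $O(\epsilon^2)$, so the integral of $d\Theta$ over $\rho\geq\epsilon$ is $O(\epsilon^{1/2})$. Letting $\epsilon\to0$, we conclude that $\psi=0$ and $w\alpha=0$ on $M-Z$.

Now $\psi=0$ means that $W^+\varphi=-\frac w2\varphi$, and hence that $W^+\omega=w\omega$. Equation \eqref{bianchi} then yields
$$d(fw)\wedge\omega=d(fW^+\omega)=\re(\bar\alpha\wedge fW^+\varphi)=0,$$
so $fw$ is a constant. If this constant is zero, then $W^+\equiv0$. Otherwise $\alpha=0$, so $g$ is K\"ahler on $M-Z$, with $fs=6fw$. In this case, $|W^+|_h=\sqrt{3/2}\,f^{-2}w$ is a positive constant times $f^{-3}$, and so is comparable to $\rho^{3/2}$ near $Z$. But a smooth tensor which is $O(\rho^{3/2})$ must be $O(\rho^2)$. Therefore $Z$ is empty.
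\end{proof}

Taking $f=1$ gives another result of \cite{leb15}, which contains Sekigawa's theorem \cite{seki} on almost-K\"ahler Einstein $4$-manifolds with $\lambda\geq0$.

\begin{cor}
A compact almost-K\"ahler $4$-manifold with $\delta W^+=0$ and $s\geq0$ is K\"ahler, and its scalar curvature is constant.
\end{cor}

\begin{proof}
By \eqref{scalar}, $W^+(\omega,\omega)\geq0$, so Proposition \ref{weak} gives the claim unless $W^+\equiv0$. In that case, \eqref{scalar} forces both $s$ and $\alpha$ to vanish.
\end{proof}

\bigskip

\noindent
{\sc Keywords:} Einstein metric, Del Pezzo surface, self-dual Weyl curvature, almost-K\"ahler structure, moving frames.

\medskip

\noindent
{\sc MSC classification:} 53C25 (Primary), 53C15, 53C55.

\end{document}
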